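\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ad}{\mathop{\mathrm{ad}}}

\begin{document}

\title{Mitter's conjecture and finite dimensional estimation algebras for the Zakai equation with continuous and discontinuous observation processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mitter's conjecture is proved: every function in a finite dimensional estimation algebra of the Zakai equation is affine. There is no restriction on the state dimension, the rank of the algebra or the growth of the coefficients. For discontinuous observation, finite dimensionality is shown to force Gaussian jump intensities, and the generic models are classified. For a stable-like jump signal it never occurs unless the observation is trivial.
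\end{abstract}

\section{Introduction}

Let $X_t$ be a Markov signal in $\R^d$, defined on a filtered probability space $(\Omega,\mathcal F,\mathbb F,\mathbf P)$, with the generator
\begin{eqnarray*}
A^{(\alpha)}u(x)&=&(b(x),\nabla u(x))+\tfrac12\Delta u(x)1_{\alpha=2}\\
&&+\,1_{\alpha<2}\int\big[u(x+w)-u(x)-(\nabla u(x),w)1_{|w|\le1}\big]\frac{m(x,w)\,dw}{|w|^{d+\alpha}}
\end{eqnarray*}
of order $\alpha\in(0,2]$. The observation has two parts. The first is $Y_t=\int_0^th(X_s)ds+W_t$, where $W$ is a Wiener process in $\R^{d_1}$ independent of $X$. The second is a point measure $N(dt,d\upsilon)$ on $[0,\infty)\times U$ with compensator $\rho(X_t,\upsilon)\Pi(d\upsilon)dt$ and no jumps in common with $X$. Under the usual integrability conditions, the unnormalized filtering density satisfies the Zakai equation (see \cite{za}, \cite{mp})
\begin{equation}
dv=A^{(\alpha)\ast}v\,dt+v\,(h,dY_t)+v(t-)\int_U[\rho(\cdot,\upsilon)-1]\,q(dt,d\upsilon),\label{zakai}
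\end{equation}
where $q(dt,d\upsilon)=N(dt,d\upsilon)-\Pi(d\upsilon)dt$.

Mikulevicius and Pragarauskas \cite{mp} solved the model problem for an equation of this type in H\"older spaces. Here we ask when the equation can be reduced to finitely many dimensions. The logarithm of the likelihood is
\begin{equation*}
\int_0^t(h(X_s),dY_s)+\int_0^t\int_U\ln\rho(X_{s-},\upsilon)\,q(ds,d\upsilon)-\int_0^tV(X_s)ds,
\end{equation*}
where
\begin{equation}
V(x)=\tfrac12|h(x)|^2+\int_U[\rho(x,\upsilon)-1-\ln\rho(x,\upsilon)]\Pi(d\upsilon).\label{V}
\end{equation}
So the evolution in (\ref{zakai}) is built from the operator $A^{(\alpha)\ast}-V$ and the multiplications by $h_i$ and $\ln\rho(\cdot,\upsilon)$. The Lie algebra they generate is called the estimation algebra. For a diffusion signal with continuous observation it was introduced by Brockett and Clark \cite{bc} and Mitter \cite{mi}. Its finite dimensionality explains the Kalman--Bucy and Bene\v{s} \cite{be} filters, and Brockett \cite{br} proposed to classify all cases in which it holds. A central problem of this program is the following.

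\medskip\noindent\textbf{Mitter's conjecture.} \emph{For a diffusion signal with continuous observation, every function in a finite dimensional estimation algebra is affine.}\medskip

Ocone \cite{oc} proved that such functions are polynomials of degree at most two. Degree two was excluded by Wong \cite{wo} for analytic drifts with bounded derivatives, and by Dong, Tam, Wong and Yau \cite{dtwy} for gradient drifts. It was excluded by Yau \cite{y03} and Yau and Hu \cite{yh} for algebras of maximal rank, that is, those containing all coordinate functions up to additive constants. Other known cases include $d\le2$ (Wu and Yau \cite{wy}) and $d=3$ with rank two (Shi and Yau \cite{sy}). To our knowledge the general case has remained open. For discontinuous observation, a finite dimensional filter with Gaussian intensities was found by Snyder and Fishman \cite{sf}.

We prove the conjecture in general, together with its counterpart for discontinuous observation. As in \cite{cy}, \cite{y03}, we start from a quadratic function of greatest rank and its Euler operator. Those works then determine the matrix $(\partial_ib_j-\partial_jb_i)$, which we do not need to do. We observe that a quadratic function produces a copy of $\mathfrak{sl}_2$ in the algebra. The weights of this $\mathfrak{sl}_2$ are controlled by a positivity argument for Hamiltonian flows of symbols. The Killing form then shows that it cannot be generated by affine observation functions.

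Section 2 contains the notation and the statements. The structure of an algebra containing a quadratic function is studied in Section 3, and the theorems are derived from it in Section 4. A lemma on vector fields is placed in the Appendix.

\section{Notation and main result}

\subsection{Notation}

Let $\mathcal D$ be the algebra of differential operators on $\R^d$ with real $C^\infty$ coefficients, with the bracket $[P,P']=PP'-P'P$. We write $(\ad P)P'=[P,P']$ and identify functions with operators of order zero.

For $P=\sum_{|\gamma|\le r}a_\gamma\partial^\gamma$, put $\sigma_r(P)(x,p)=\sum_{|\gamma|=r}a_\gamma(x)p^\gamma$. If $P,P'$ have orders at most $r,s$, then $[P,P']$ has order at most $r+s-1$ and
\begin{equation*}
\sigma_{r+s-1}([P,P'])=\{\sigma_r(P),\sigma_s(P')\},\qquad\{Q,Q'\}=(\nabla_pQ,\nabla_xQ')-(\nabla_xQ,\nabla_pQ').
\end{equation*}
The \emph{flow of} $Q$ is the local flow of $\dot x=\nabla_pQ$, $\dot p=-\nabla_xQ$. The derivative of $Q'$ along it is $\{Q,Q'\}$.

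A \emph{gauge transformation} is a map $P\mapsto e^\theta Pe^{-\theta}$ with $\theta\in C^\infty(\R^d)$. It preserves brackets, orders, principal symbols and functions. In the operator
\begin{equation}
L=\tfrac12\Delta+(a,\nabla)+c\label{L}
\end{equation}
it replaces $a$ by $a-\nabla\theta$ and leaves unchanged the function
\begin{equation}
\eta=|a|^2+\mathrm{div}\,a-2c.\label{eta}
\end{equation}
For functions $\phi,\psi$,
\begin{equation}
[[L,\phi],\psi]=(\nabla\phi,\nabla\psi).\label{gamma}
\end{equation}
An \emph{infinitesimal motion} is an affine vector field with skew-symmetric linear part. The letter $C$ stands for constants that may change from line to line.

\subsection{Main result}

The coefficients are subject to two conditions.

\textbf{A1.} The measure $\Pi$ is $\sigma$-finite and $\rho$ is positive and measurable. The functions $b$, $h$, $\rho(\cdot,\upsilon)$ for $\upsilon\in U$, and $V$ are finite and infinitely differentiable.

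\textbf{A2.} If $\alpha<2$, then $m\ge0$ is bounded, measurable and homogeneous of order zero in $w$. For each $x$ it is positive on a subset of the unit sphere of positive measure.

We call $h_1,\dots,h_{d_1}$ and $\ln\rho(\cdot,\upsilon)$, $\upsilon\in U$, the \emph{observation functions}, and we put $L=A^{(\alpha)}-V$.

\begin{definition}
For $\alpha=2$, the estimation algebra $E$ is the Lie subalgebra of $\mathcal D$ generated by $L$, the observation functions and the constant $1$.
\end{definition}

The customary definition uses $L^\ast$ and omits the constant. Neither difference matters. Adjoining $1$ adds at most one dimension, and $P\mapsto-P^\ast$ is a Lie algebra isomorphism that sends a function $\phi$ to $-\phi$.

\begin{theorem}
\label{main}Let $\alpha=2$, $U=\emptyset$, and let $b,h$ be infinitely differentiable. If $\dim E<\infty$, then every function in $E$ is affine.
\end{theorem}

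With discontinuous observation, quadratic functions do occur, but only in the form described next.

\begin{theorem}
\label{jump}Suppose \textbf{A1} and \textbf{A2} hold.

$\mathrm{(i)}$ Let $\alpha=2$ and $\dim E<\infty$. Then $h$ is affine and, for $\Pi$-almost all $\upsilon$,
\begin{equation}
\rho(x,\upsilon)=\lambda_\upsilon\exp\{-(S_\upsilon(x-x_\upsilon),x-x_\upsilon)\}\label{gauss}
\end{equation}
with $\lambda_\upsilon>0$, $x_\upsilon\in\R^d$ and a symmetric matrix $S_\upsilon\ge0$.

$\mathrm{(ii)}$ Conversely, let $\alpha=2$, let $U$ be finite, $h$ affine and $\rho$ of the form (\ref{gauss}). Then $\dim E<\infty$ for some bounded smooth drift $b$.

$\mathrm{(iii)}$ Let $\alpha<2$ and let $g$ be a nonconstant observation function. Then the operators $(\ad g)^jL$, $j\ge0$, are linearly independent on $C_0^\infty(\R^d)$. In particular, no finite dimensional Lie algebra contains both $L$ and $g$.
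\end{theorem}

In the generic case of discontinuous observation we can also describe $L$.

\begin{theorem}
\label{class}Let $\alpha=2$, let \textbf{A1} hold, and write $x=(y,z)\in\R^k\times\R^{d-k}$ with $k\ge1$. Suppose that the observation functions depend only on $y$ and that $E$ contains all quadratic forms in $y$. Then $\dim E<\infty$ if and only if the observation functions are polynomials of degree at most two and, after a gauge transformation,
\begin{equation}
L=\tfrac12\Delta_y+(Jy,\nabla_y)+\kappa(y)+\sum_{i=1}^ky_iP_i+M.\label{form}
\end{equation}
Here $J$ is a constant skew-symmetric matrix, $\kappa$ is a quadratic form and $M$ is an operator in $z$. The $P_i$ lie in a finite dimensional space $\mathcal V$ of operators in $z$ of order at most one, such that
\begin{equation*}
[\mathcal V,\mathcal V]\subset\R,\qquad[M,\mathcal V]\subset\mathcal V.
\end{equation*}
\end{theorem}

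\begin{remark}
Up to a shift of the origin, $E$ contains all quadratic forms in $y$ as soon as there are two generic intensities (\ref{gauss}) in the variable $y$. By (\ref{gamma}), it suffices that $S_1$ has simple positive eigenvalues and that $S_2$ has no zero entry in the eigenbasis of $S_1$.

For purely continuous observation we do not obtain a complete list of finite dimensional estimation algebras. In particular, we make no claim about Levine's conjecture that all their elements have order at most two.
\end{remark}

\section{Auxiliary results}

Throughout this section $L$ is an arbitrary operator (\ref{L}) with smooth real coefficients, and $E\subset\mathcal D$ is an arbitrary finite dimensional Lie algebra containing $L$ and $1$. We denote by $F$ the space of functions in $E$. By (\ref{gamma}), $(\nabla\phi,\nabla\psi)\in F$ for $\phi,\psi\in F$.

\subsection{Symbols and functions}

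The next two lemmas are known (see \cite{oc}, \cite{wy} and \cite{cy}). We include short proofs.

\begin{lemma}
\label{poly}If $P\in E$ has order at most $r$, then $\sigma_r(P)$ is a polynomial in $(x,p)$. Every $\phi\in F$ has degree at most two.
\end{lemma}

\begin{proof}
Put $D=(p,\nabla_x)$ and $Q=\sigma_r(P)$. Then $\sigma_{r+n}((\ad L)^nP)=D^nQ$. The orders of the elements of $E$ are bounded, so $D^nQ=0$ for some $n$. Since
\begin{equation*}
D^{n+1}\partial_{p_i}=\partial_{p_i}D^{n+1}-(n+1)\partial_{x_i}D^n,
\end{equation*}
each derivative of $Q$ in $p$ is also annihilated by a power of $D$. This applies to the coefficients $a_\gamma=\partial_p^\gamma Q/\gamma!$, $|\gamma|=r$. They do not depend on $p$, so they are polynomials.

If $\phi\in F$ has the greatest degree $n$ and $n\ge1$, then $|\nabla\phi|^2\in F$ has degree $2n-2$. Hence $n\le2$.
\end{proof}

\begin{lemma}
\label{rank}Suppose that $F$ contains a function that is not affine. After a Euclidean change of coordinates, we can write $x=(y,z)\in\R^k\times\R^{d-k}$, $k\ge1$, so that $|y|^2\in F$ and
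\begin{equation}
\text{each }\phi\in F\text{ is a quadratic form in }y\text{ plus an affine function of }x.\label{max}
\end{equation}
\end{lemma}

\begin{proof}
Let $(\phi_i)$ be a basis of $F$, and let $\mathcal Y\ne0$ be the sum of the ranges of the Hessians of the $\phi_i$. The nonnegative polynomial $\sum|\nabla\phi_i|^2\in F$ equals $(S(x-x_0),x-x_0)$ plus a constant, where $S\ge0$ has range $\mathcal Y$. By (\ref{gamma}), $(S^j(x-x_0),x-x_0)\in F$ for all $j\ge1$. The orthogonal projection onto $\mathcal Y$ is a linear combination of these powers of $S$. Take $x_0$ as the origin and $\mathcal Y$ as the space of the variable $y$.
\end{proof}

\subsection{The grading defined by a quadratic function}

In this subsection and the next we assume that $x=(y,z)\in\R^k\times\R^{d-k}$, $k\ge1$, and $|y|^2\in E$. Property (\ref{max}) is not assumed. If $k=d$, everything involving $z$ is absent. We write $p=(\xi,\zeta)$ and
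\begin{equation*}
G=\tfrac12|y|^2,\quad\Lambda=\tfrac12\Delta_y,\quad T=(y,\nabla_y)+\tfrac k2,\quad H'=\tfrac12|\xi|^2,\quad H''=\tfrac12|\zeta|^2.
\end{equation*}
The operators $\Lambda,T,G$ span a copy of $\mathfrak{sl}_2$:
\begin{equation}
[\Lambda,G]=T,\qquad[T,G]=2G,\qquad[T,\Lambda]=-2\Lambda.\label{sl2}
\end{equation}
An operator $P$ has \emph{weight} $j$ if $[T,P]=jP$. This means that its coefficient at $\partial_y^\gamma\partial_z^{\gamma'}$ is a homogeneous polynomial in $y$ of degree $j+|\gamma|$, with coefficients smooth in $z$. Let $E_j$ be the space of elements of $E$ of weight $j$. Then $[E_i,E_j]\subset E_{i+j}$.

\begin{lemma}
\label{grading}After a gauge transformation, $T,\Lambda\in E$ and $E=\bigoplus_{j\in\mathbf Z}E_j$. Moreover,
\begin{equation}
L=\Lambda+L_0+\sum_{j\ge1}L_j,\qquad L_j\in E_j,\qquad L_0=M+(J(z)y,\nabla_y).\label{dec}
\end{equation}
Here $L_j$ has order at most one for $j\ge1$, the matrix $J(z)$ is skew-symmetric, and $M$ is an operator in $z$ with $\sigma_2(M)=H''$. In particular, $[L_0,\Lambda]=0$.
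\end{lemma}

\begin{proof}
Write $a=(a',a'')$ and put $\theta(y,z)=\int_0^1(y,a'(sy,z))ds$. Then $(y,\nabla_y\theta)=(y,a')$. So after the gauge transformation with this $\theta$ we have $(y,a')=0$, and hence $T=[L,G]\in E$.

Since $\ad T$ preserves the finite dimensional space $E$, every coefficient $u$ of an element of $E$ satisfies $\pi((y,\nabla_y))u=0$ for some polynomial $\pi\neq0$. Let $n\ge0$ be an integer exceeding the real parts of the roots of $\pi$. Let $u_n$ be $u$ minus its Taylor polynomial of degree $n$ in $y$ at $y=0$. It satisfies the same equation. Thus $s\mapsto u_n(e^sy,z)$ is an exponential polynomial whose exponents have real parts less than $n$. It is also $O(e^{(n+1)s})$ as $s\to-\infty$, so it vanishes.

Hence all coefficients are polynomials in $y$, and each element of $E$ is a finite sum of operators of integer weights. These summands lie in $E$, because $E$ is invariant under $\ad T$.

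The component of $L$ of weight $-2$ is $\Lambda$. The identity $(y,a')=0$ shows that $a'(0,z)=0$ and that the part of $a'$ linear in $y$ is skew-symmetric. So $L$ has no component of weight $-1$, and $L_0$ has the stated form.
\end{proof}

From now on this gauge is fixed.

\begin{lemma}
\label{top}We have $E_j=0$ for $j>2$, and $E_2$ consists of quadratic forms in $y$ with constant coefficients.
\end{lemma}

\begin{proof}
Let $n$ be the greatest weight in $E$. Since $G\in E_2$, we have $n\ge2$. Choose a nonzero $P\in E_n$ of the greatest possible order $r$, and put $Q=\sigma_r(P)\neq0$. We claim that
\begin{equation}
\{Q,\{Q,H'\}\}\ne0.\label{nonzero}
\end{equation}

Suppose that this bracket is zero. Let $Q_0\ne0$ be the homogeneous part of $Q$ of lowest degree in the variables $(y,\xi)$, and let $l$ be this degree. Write $\{\cdot,\cdot\}'$ for the Poisson bracket in $(y,\xi)$ alone. It lowers the degree in $(y,\xi)$ by two, whereas the bracket in $(z,\zeta)$ does not lower it. So the terms of degree $2l-2$ give the first of the relations
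\begin{equation}
\{Q_0,\{Q_0,H'\}'\}'=0,\qquad\{Q_0,G\}'=0,\qquad\{(y,\xi),Q_0\}'=nQ_0.\label{three}
\end{equation}
The other two follow from $[P,G]\in E_{n+2}=0$ and $[T,P]=nP$.

Fix $(z,\zeta)$ and consider the flow of $Q_0$ in the variables $(y,\xi)$. By (\ref{three}), $|y|$ is constant along each trajectory and $|\xi|^2$ is an affine function of time. The trajectories therefore stay bounded on bounded intervals and exist for all real times. A nonnegative affine function on $\R$ is constant, so $\{Q_0,H'\}'=0$. By the Jacobi identity, $Q_0$ then commutes with $\{H',G\}'=(y,\xi)$. This contradicts the last relation in (\ref{three}) and proves (\ref{nonzero}).

By (\ref{nonzero}), $[P,[P,\Lambda]]\in E_{2n-2}$ is nonzero and has order exactly $2r$. The choice of $n$ gives $n=2$, and then the choice of $r$ gives $r=0$. So $E_2$ consists of functions homogeneous of degree two in $y$. By Lemma \ref{poly} they do not depend on $z$.
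\end{proof}

\subsection{Elements of weight one}

Let $\mathcal W$ be the space of linear functions of $y$ that belong to $E$. Let $\mathcal P$ be the space of elements of $E_1$ of order at most one. Then $\mathcal W\subset\mathcal P\subset E_1$ and $L_1\in\mathcal P$.

\begin{lemma}
\label{commute}$[E_1,\mathcal W]=0$.
\end{lemma}

\begin{proof}
We identify $w\in\R^k$ with the function $(w,y)$. Let $\mathcal J$ be the space of symmetric matrices $S$ with $(Sy,y)\in E_2$. It contains $I$. By (\ref{gamma}), $SS'+S'S\in\mathcal J$ and $Sw\in\mathcal W$ for $S,S'\in\mathcal J$ and $w\in\mathcal W$. Consequently $\mathcal J$ contains $S'SS'$ and all spectral projections of $S$.

Fix $P\in E_1$. For $w\in\mathcal W$, the element $\kappa_w=[P,(w,y)]\in E_2$ is a quadratic form, and it depends linearly on $w$.

\emph{Step 1.} Let $\pi\in\mathcal J$ be a projection and let $w\in\mathcal W$ satisfy $\pi w=w$. We show that
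\begin{equation}
\kappa_w=0\quad\text{on }\R w+\ker\pi.\label{vanish}
\end{equation}
Let $u_1,\dots,u_k$ be the components of $\pi y-w$. Since $[P,|\pi y|^2]\in E_3=0$,
\begin{equation}
-2\kappa_w=[P,|\pi y-w|^2]=\sum_i\big(u_i[P,u_i]+[P,u_i]u_i\big).\label{anti}
\end{equation}
The Weyl symbol of $P'=\sum a_\gamma\partial^\gamma$ is the finite sum $\exp(-\frac12\sum\partial_{x_i}\partial_{p_i})\sum a_\gamma p^\gamma$. A function is its own Weyl symbol. If $u$ is affine, the Weyl symbol of $uP'+P'u$ is $2u$ times that of $P'$. Thus (\ref{anti}) gives $\kappa_w(y)=0$ whenever $\pi y=w$. Homogeneity and continuity of $\kappa_w$ yield (\ref{vanish}).

\emph{Step 2.} Let $w\in\mathcal W$. Choose nonzero, mutually orthogonal projections $\pi_1,\dots,\pi_s\in\mathcal J$ with sum $I$ such that
\begin{equation*}
\kappa_w(y)=\sum_j\lambda_j|\pi_jy|^2
\end{equation*}
for some numbers $\lambda_j$, with $s$ as large as possible. For each $S\in\mathcal J$, the matrix $\pi_jS\pi_j$ is a multiple of $\pi_j$, since otherwise its spectral projections would split $\pi_j$.

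Put $w_i=\pi_iw\in\mathcal W$, and suppose $w_i\neq0$. By (\ref{vanish}), $\kappa_{w_i}$ vanishes on the range of $\pi_j$ for $j\ne i$. On the range of $\pi_i$ it is a multiple of $|y|^2$ and vanishes at $w_i$, so it vanishes there too. Hence $\kappa_w=\sum_i\kappa_{w_i}$ vanishes on the range of every $\pi_j$, and all $\lambda_j$ are zero.
\end{proof}

Although $L_0$ may have order two, it does not raise the order of the elements of $\mathcal P$.

\begin{lemma}
\label{stable}$[L_0,\mathcal P]\subset\mathcal P$.
\end{lemma}

\begin{proof}
Let $P\in\mathcal P$ and
\begin{equation*}
Q=\sigma_1(P)=(B(y,z),\xi)+(K(y,z),\zeta).
\end{equation*}
The fields $B,K$ are polynomial by Lemma \ref{poly}, and $(B,y)=[P,G]=0$. We must show that $\{Q,H''\}=0$. By Lemma \ref{top}, $[P,[P,L_0]]\in E_2$ has order zero. Therefore
\begin{equation}
\{Q,\{Q,H''\}\}=0.\label{second}
\end{equation}
Along the flow of $Q$ this reads $|\dot\zeta|^2+(\zeta,\ddot\zeta)=0$. At points where $\zeta=0$ we get $\dot\zeta=-\nabla_z(B,\xi)=0$. Hence $B=B(y)$.

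Write $\{\cdot,\cdot\}''$ for the bracket in $(z,\zeta)$. Then $R=\{Q,H''\}=\{(K,\zeta),H''\}''$ does not depend on $\xi$, and (\ref{second}) becomes
\begin{equation*}
(B,\nabla_yR)+\{(K,\zeta),R\}''=0.
\end{equation*}
Suppose that $K$ has degree $n\ge2$ in $z$, and let $K_n\ne0$ be its part of that degree. The first term has degree at most $n-1<2n-2$ in $z$. The terms of degree $2n-2$ therefore give
\begin{equation*}
\{(K_n,\zeta),\{(K_n,\zeta),H''\}''\}''=0.
\end{equation*}
By Lemma \ref{motion} (see the Appendix), $K_n(y,\cdot)$ is affine for every $y$. This is impossible, so $K$ is affine in $z$.

The system $\dot y=B(y)$, $\dot z=K(y,z)$ preserves $|y|$ and is affine in $z$, so its solutions are global. The equations for $(\xi,\zeta)$ are linear. Thus the flow of $Q$ exists for all real times. By (\ref{second}), $H''$ is a nonnegative affine function of time along every trajectory. So it is constant, and $\{Q,H''\}=0$.
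\end{proof}

\subsection{Algebras with affine generators}

\begin{lemma}
\label{affine}If $E$ is generated by $L$ and a family of affine functions, then every function in $E$ is affine.
\end{lemma}

\begin{proof}
Suppose not. Choose the coordinates of Lemma \ref{rank} and the gauge of Lemma \ref{grading}. By Lemma \ref{top},
\begin{equation*}
L=\Lambda+L_0+L_1+L_2,\qquad L_1\in\mathcal P,\quad L_2\in E_2.
\end{equation*}
A function of weight one has the form $\sum y_ig_i(z)$. If it lies in $E$, the $g_i$ are constant by (\ref{max}). Thus $F\cap E_1=\mathcal W$. Since $[L_0,(w,y)]=(w,J(z)y)$ is a function of weight one,
\begin{equation}
[L_0,\mathcal W]\subset\mathcal W.\label{LW}
\end{equation}

Let $\langle P,P'\rangle=\mathrm{tr}(\ad P\,\ad P')$ be the Killing form of $E$. It satisfies $\langle[P,P'],P''\rangle=\langle P,[P',P'']\rangle$, its kernel $\mathcal N$ is an ideal, and $\langle E_i,E_j\rangle=0$ unless $i+j=0$. As $E$ is a finite dimensional module over the algebra (\ref{sl2}), we have $E_{-1}=[\Lambda,E_1]$. For $P\in E_1$ and $\ell\in\mathcal W$, Lemma \ref{commute} gives
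\begin{equation*}
\langle[\Lambda,P],\ell\rangle=\langle\Lambda,[P,\ell]\rangle=0.
\end{equation*}
Hence $\mathcal W\subset\mathcal N$.

Now consider the space
\begin{equation*}
\mathcal C=\{Z\in E_0:\ [Z,\Lambda]=0,\ [Z,E_2]=0,\ [Z,\mathcal P]\subset\mathcal W\}.
\end{equation*}
It has three properties.

(a) $\mathcal C$ is a subalgebra. This follows from the Jacobi identity and $\mathcal W\subset\mathcal P$.

(b) $\mathcal C$ contains every $\phi\in F\cap E_0$. Such a $\phi$ depends only on $z$, so it commutes with $\Lambda$ and $E_2$. Also $[\phi,\mathcal P]\subset F\cap E_1=\mathcal W$.

(c) $[L,\mathcal C]\subset\mathcal C+\mathcal W$. The derivation $\ad L_0$ annihilates $\Lambda$. It preserves $E_0$ and $E_2$, and also $\mathcal P$ and $\mathcal W$ by Lemma \ref{stable} and (\ref{LW}). So it preserves $\mathcal C$. Finally, $[\Lambda+L_1+L_2,\mathcal C]\subset\mathcal W$ by the definition of $\mathcal C$.

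By (a) and (c), $\mathcal I=\mathcal C+\mathcal N$ is a subalgebra and $[L,\mathcal I]\subset\mathcal I$. An affine function in $E$ is the sum of its components of weights $0$ and $1$, so by (b) it lies in $\mathcal I$. Thus $\R L+\mathcal I$ is a subalgebra containing all the generators. It equals $E$, and consequently
\begin{equation*}
T=[\Lambda,G]\in[E,E]\subset\mathcal I.
\end{equation*}
For $Z\in\mathcal C$ we have $\langle T,Z\rangle=\langle\Lambda,[G,Z]\rangle=0$. So $T$ is orthogonal to $\mathcal I$, and $\langle T,T\rangle=0$. On the other hand,
\begin{equation*}
\langle T,T\rangle=\sum_jj^2\dim E_j>0,
\end{equation*}
because $G\in E_2$. This is a contradiction.
\end{proof}

\section{Proof of main result}

\subsection{Estimates of the potential $V$}

In this subsection $\alpha=2$, condition \textbf{A1} holds, $L=A^{(2)}-V$, and the estimation algebra $E$ is finite dimensional. The integrand in (\ref{V}) is nonnegative, so $V\ge\frac12|h|^2$.

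\begin{lemma}
\label{haffine}The function $h$ is affine.
\end{lemma}

\begin{proof}
Suppose that $h_1$, say, is not affine. Use the coordinates of Lemma \ref{rank} and the gauge of Lemma \ref{grading}. Before the gauge transformation $L1=-V$. So after it
\begin{equation}
L\varphi=-V\varphi,\qquad\varphi=e^\theta>0.\label{positive}
\end{equation}
By (\ref{max}), $h_1=\kappa(y)+\ell(x)$ with $\ell$ affine and $0\ne\kappa\in E_2$. Changing the sign of $h_1$ if necessary, we assume that $\kappa$ takes positive values.

Let $B$ be the coefficient of $\nabla_y$ in $L_1$. By (\ref{dec}) and Lemma \ref{top},
\begin{equation*}
L=\tfrac12\Delta+(B,\nabla_y)+(\bar a,\nabla)+c,\qquad|\bar a|^2+|c|\le C(1+|y|^2)\ \text{ for }|z|\le1.
\end{equation*}
Since $[L_1,E_2]\subset E_3=0$, the operator $(B,\nabla_y)$ annihilates $\kappa$ and $|y|^2$.

By Sard's theorem, $\kappa(y)-|y|^4$ has a regular value $s$ strictly between $0$ and its maximum. For $R\ge1$ put
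\begin{equation*}
g_1=\kappa(y/R)-|y/R|^4-s,\qquad g_2=1-|z|^2,\qquad\chi=(g_1^+)^2(g_2^+)^2.
\end{equation*}
On the nonempty bounded open set $\{\chi>0\}$ we have $|y|\le CR$, $|z|\le1$, $\kappa(y)\ge sR^2$ and $(B,\nabla_y\chi)=0$. Hence, on this set,
\begin{eqnarray*}
\frac{L\chi}{\chi}&=&c+\sum_{i=1,2}\Big[\frac{|\nabla g_i|^2}{g_i^2}+\frac{\Delta g_i+2(\bar a,\nabla g_i)}{g_i}\Big]\\
&\ge&c-4|\bar a|^2+\sum_{i=1,2}\Big[\frac{|\nabla g_i|^2}{2g_i^2}+\frac{\Delta g_i}{g_i}\Big]\ \ge\ -CR^2,
\end{eqnarray*}
with $C$ independent of $R$. Indeed, each bracket in the last sum is bounded below, because $\nabla g_i\ne0$ where $g_i=0$. For $i=1$ the bracket is $R^{-2}$ times a fixed function of $y/R$.

Let $\chi/\varphi$ attain its maximum $\mu>0$ at $x_R$. Then $\mu\varphi-\chi$ has a zero minimum at $x_R$, so $L(\mu\varphi-\chi)(x_R)\ge0$. By (\ref{positive}),
\begin{equation*}
\tfrac12h_1(x_R)^2\le V(x_R)\le-\frac{L\chi(x_R)}{\chi(x_R)}\le CR^2.
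\end{equation*}
But $h_1(x_R)\ge sR^2-CR$. For large $R$ this is a contradiction.
\end{proof}

\begin{lemma}
\label{bounded}For $\Pi$-almost all $\upsilon$, the function $\ln\rho(\cdot,\upsilon)$ is bounded above.
\end{lemma}

\begin{proof}
Let $\mathcal X\subset\R^d$ be spanned by the vectors $w$ with $(w,x)\in E$, together with the space of the variable $y$ when Lemma \ref{rank} applies. In the latter case both summands in (\ref{max}) lie in $E$, by Lemma \ref{grading}. So every function in $E$, and therefore $V$, depends only on the projection $\bar x$ of $x$ onto $\mathcal X$. We may assume that $\mathcal X\ne0$.

We first show that the gauge invariant function $\eta$ in (\ref{eta}) is a polynomial in $\bar x$, with coefficients smooth in the other variables. It is a polynomial in $y$ by Lemma \ref{grading}. Now let $(w,x)\in E$, $w\neq0$. Choose a gauge in which $(w,a)=0$. Then $\partial_w=(w,\nabla)=[L,(w,x)]\in E$, and for $j\ge1$
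\begin{equation*}
(\ad\partial_w)^jL=(\partial_w^ja,\nabla)+\partial_w^jc\in E.
\end{equation*}
By Lemma \ref{poly}, $\partial_wa$ is a polynomial. So for large $j$ this element is the function $\partial_w^jc$, which is again a polynomial. Thus a power of $\partial_w$ annihilates $a$, $c$ and $\eta$, and the assertion about $\eta$ follows.

In the original gauge, $\eta=|b|^2+\mathrm{div}\,b+2V$. We use this relation as in \cite{y94}. For $\chi\in C_0^\infty(\R^d)$, integration by parts gives
\begin{equation*}
\int(\eta\chi^2+|\nabla\chi|^2)dx=\int(|\chi b-\nabla\chi|^2+2V\chi^2)dx\ge2\int V\chi^2dx.
\end{equation*}
Take for $\chi$ a cutoff at scale $R$ in $\bar x$ times a fixed cutoff in the other variables. We get $\int_{|\bar x|\le R}Vd\bar x\le CR^n$ for some $n$ and all $R\ge1$. Hence $V(1+|\bar x|)^{-n-1}$ is integrable on $\mathcal X$. By (\ref{V}) and Tonelli's theorem, for almost all $\upsilon$ the function $g=\ln\rho(\cdot,\upsilon)$ satisfies
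\begin{equation}
\int_{\mathcal X}(e^g-1-g)(1+|\bar x|)^{-n-1}d\bar x<\infty.\label{int}
\end{equation}

By Lemma \ref{poly}, $g$ is a polynomial of degree at most two. If it is not bounded above, then $g(tw)\ge\delta t$ for some $w\in\mathcal X$, some $\delta>0$ and all large $t$. Since $|\nabla g|\le C(1+|\bar x|)$, we have $g\ge\delta t-C$ on the ball of radius $1/t$ centered at $tw$. This contradicts (\ref{int}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{haffine}, the algebra $E$ is generated by $L$ and affine functions. Lemma \ref{affine} then shows that every function in $E$ is affine.\ \rule{0.5em}{0.5em}

\subsection{Proof of Theorem \ref{jump}}

(i). A polynomial of degree at most two that is bounded above is the logarithm of a function of the form (\ref{gauss}). So the assertion follows from Lemmas \ref{poly}, \ref{haffine} and \ref{bounded}.

(ii). We adapt the construction of Bene\v{s} \cite{be}. Write $V=\Theta+\kappa$, where $\Theta=\int_U\rho(\cdot,\upsilon)\Pi(d\upsilon)$ is bounded and $\kappa$ is a polynomial of degree at most two. Put $\mu=\sup\Theta$. The equation
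\begin{equation*}
\tfrac12\Delta\varphi=(\mu-\Theta)\varphi
\end{equation*}
has a smooth positive solution on $\R^d$. To obtain one, solve it in expanding balls with boundary value $1$, normalize at the origin, and pass to a limit using Harnack's inequality. By Harnack's inequality and the interior gradient estimate, $b=\nabla\ln\varphi$ is bounded. For this drift,
\begin{equation*}
\varphi L\varphi^{-1}=\tfrac12\Delta-\mu-\kappa.
\end{equation*}
So $\varphi E\varphi^{-1}$ lies in the space of polynomials of degree at most two in $x_i,\partial_i$. That space is a finite dimensional Lie algebra.

(iii). Suppose that $\pi(\ad g)L=0$ on $C_0^\infty(\R^d)$ for a polynomial $\pi\ne0$. Fix $x$. For every $u\in C_0^\infty(\R^d)$ vanishing near $x$,
\begin{equation*}
0=(\pi(\ad g)L)u(x)=\int\pi\big(g(x)-g(x+w)\big)u(x+w)\frac{m(x,w)\,dw}{|w|^{d+\alpha}}.
\end{equation*}
Hence $\pi(g(x)-g(x+w))m(x,w)=0$ for almost all $w$. By \textbf{A2}, for a set of unit vectors $w$ of positive measure, the continuous function $r\mapsto g(x)-g(x+rw)$, $r\ge0$, takes values only among the roots of $\pi$. It is therefore constant, and $(\nabla g(x),w)=0$. These vectors span $\R^d$, so $\nabla g(x)=0$. As $x$ was arbitrary, $g$ is constant, contrary to the hypothesis.\ \rule{0.5em}{0.5em}

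\subsection{Proof of Theorem \ref{class}}

\emph{Necessity.} The observation functions have degree at most two by Lemma \ref{poly}. Lemmas \ref{grading}, \ref{top} and \ref{stable} apply to the given variable $y$, and $E_2$ is the space of all quadratic forms in $y$. Put $\kappa=L_2$. Since $[L_0,y_i^2]=2y_i(J(z)y)_i\in E_2$, the matrix $J$ in (\ref{dec}) is constant.

If $P\in\mathcal P$, then $[P,y_i^2]\in E_3=0$ for all $i$. So $P$ contains no derivatives in $y$, and $P=\sum y_iP_i$ with operators $P_i$ in $z$ of order at most one. Let $\mathcal V$ be the space of operators $P'$ in $z$ such that $y_1P'\in\mathcal P$. It is finite dimensional.

The operators $[\Lambda,y_iy_j]$, their brackets and the constants span a space containing all $y_i\partial_{y_j}$, so these lie in $E$. Thus $y_1P_i=[y_1\partial_{y_i},P]\in\mathcal P$, that is, $P_i\in\mathcal V$. Taking $P=L_1$ gives (\ref{form}).

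For $P',P''\in\mathcal V$ we have $y_1^2[P',P'']=[y_1P',y_1P'']\in E_2$, so $[P',P'']$ is a constant. Finally, by Lemma \ref{stable},
\begin{equation*}
y_1[M,P']=[L_0,y_1P']-[(Jy,\nabla_y),y_1P']\in\mathcal P,
\end{equation*}
so $[M,P']\in\mathcal V$.

\emph{Sufficiency.} Let $\mathcal H$ be spanned by $1$, $y_i$, $\partial_{y_i}$ and $\mathcal V$. Then $[\mathcal H,\mathcal H]\subset\R$ and $[M,\mathcal H]\subset\mathcal H$. Hence $M$ and the products of two elements of $\mathcal H$ span a finite dimensional Lie algebra. It contains the operator (\ref{form}), the constants and the observation functions.\ \rule{0.5em}{0.5em}

\section{Appendix}

The following fact was used in Lemma \ref{stable}. The vector field is not assumed to be complete.

\begin{lemma}
\label{motion}Let $K$ be a smooth vector field on $\R^n$, $Q=(K(z),\zeta)$ and $H=\frac12|\zeta|^2$. If $\{Q,\{Q,H\}\}=0$, then $K$ is an infinitesimal motion.
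\end{lemma}

\begin{proof}
Fix $z$. Let $z_t$ be the maximal solution of $\dot z_t=K(z_t)$, $z_0=z$, and let $\Phi_t$ be its Jacobian matrix with respect to $z$. The flow of $Q$ sends $(z,\zeta)$ to $(z_t,(\Phi_t^\ast)^{-1}\zeta)$. By hypothesis, $H$ is an affine function of $t$ along it, for every $\zeta$. Therefore
\begin{equation*}
(\Phi_t^\ast\Phi_t)^{-1}=I-tS,\qquad S=\nabla K(z)+\nabla K(z)^\ast,
\end{equation*}
and $I-tS$ is positive definite as long as $z_t$ exists. Since $K(z_t)=\Phi_tK(z)$,
\begin{equation*}
|\dot z_t|^2=\big((I-tS)^{-1}K(z),K(z)\big).
\end{equation*}

Suppose that the solution ceases to exist at a finite time $\tau>0$. Then $I-\tau S\ge0$, so $I-tS\ge(1-t/\tau)I$ for $0\le t<\tau$. This gives $|\dot z_t|\le|K(z)|(1-t/\tau)^{-1/2}$, which is integrable on $[0,\tau)$. So $z_t$ remains bounded, a contradiction. The same argument applies to negative times.

Thus $I-tS>0$ for all real $t$, which forces $S=0$. We have shown that $\partial_iK_j+\partial_jK_i=0$ everywhere. Then $\partial_i\partial_jK_l$ is symmetric in $i,j$ and skew-symmetric in $j,l$, so it vanishes. Hence $K$ is affine with skew-symmetric linear part.
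\end{proof}

\end{document}
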